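# Deleting derivations is Gaussian elimination: a short proof of the Lenagan–Yakimov theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lenagan and Yakimov expressed the Cauchon generators of the torus-invariant prime factors of a quantum Schubert cell algebra as Laurent monomials in quantum minors. We give a short proof, with the exact scalars, for all symmetrizable Kac–Moody types, all base fields and all non-roots of unity $q$. The point is that each step of Cauchon's algorithm is a rank-one Gauss decomposition.

## 1. Known results and what is new

The main theorem of Lenagan and Yakimov is [LY, Theorem A], made precise in their Theorems 5.1 and 8.1. Cauchon had treated quantum matrices [Ca2], and Geiger and Yakimov the zero ideal [GY]. Later, Kimura and Oya simplified the construction of the twist map of [LY] in [KO], and Oya related the case of the zero ideal to the quantum Chamber Ansatz [Oy].

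For general prime factors, the only proof I know is that of [LY]. It rests on five ingredients:

1. the Geiger–Yakimov identification of the Cauchon diagrams [GY], which refines the Mériaux–Cauchon classification [MC], together with its mirror version;
2. a contraction theorem for symmetric CGL extensions;
3. nonvanishing and normality of the minors, imported from the theory of quantum function algebras;
4. Goodearl's strong rationality theorem, which gives the monomial formula up to a scalar;
5. a three-case computation of that scalar.

**The proof below uses none of these.** They are replaced by one factorization formula, Theorem 4, which is a quantum form of

$$\begin{pmatrix}t&-1\\1&0\end{pmatrix}=\begin{pmatrix}t&0\\1&t^{-1}\end{pmatrix}\begin{pmatrix}1&-t^{-1}\\0&1\end{pmatrix}.$$

The left side parametrizes the Schubert cell, and the last factor turns out to be Cauchon's map. The monomial formula, including its scalar, is the top term of the factorization. The diagrams, the contractions and normality follow from it. As far as I know, Theorem 4 is new. Its classical model is the Marsh–Rietsch parametrization [MR], and Casteels' path model for quantum matrices [Cs] is a relative.

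For the second half of the theorem I keep two ideas of [LY], the twist map and induction on the last letter. No result proved in [LY] is assumed. The background used is (B1)–(B3) below, rank-one formulas, and one identity on generators in §5.

## 2. Setting and statement

### Quantum groups

Let $\mathbb K$ be a field and let $q\in\mathbb K^*$ not be a root of unity. Let $U=U_q(\mathfrak g)$, with $\mathfrak g$ a symmetrizable Kac–Moody algebra, in the conventions of [Ja, LY]. Thus $E_i$ acts on tensor products as $E_i\otimes1+K_i\otimes E_i$, and $T_i(E_i)=-F_iK_i$. The antiautomorphism $\tau$ fixes $E_i,F_i$ and inverts $K_i$. Weights carry the dominance order, and $\rho=\sum\varpi_i$.

Put $S_i=T_i^{-1}$. For $y\in W$, let $S_y$ be the product of the $S_i$ along a reduced word, and set $v_{y\lambda}=S_yv_\lambda\in V(\lambda)$. Besides the divided powers $E_i^{(m)},F_i^{(m)}$, we use the normalized powers

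$$z^{[m]}=(q_i^{-1}-q_i)^m\,q_i^{-m(m-1)/2}\,z^m\qquad(m\in\mathbb Z).$$

For the elements $x_j,X_j,Y_j,Z_j$ below, $i$ means $i_j$.

**(B1) Braid operators** [Lu, 3.5.4, 5.3.4, Ch. 37, 40.1.2]. We have $\tau T_i=S_i\tau$, and $S_y^{-1}(E_i)\in U^+$ if $s_iy>y$. On integrable modules, $S_i(z\eta)=S_i(z)S_i(\eta)$. An element of $U$ that kills all integrable modules is zero. On a tensor product of integrable modules,

$$S_i=\sum_{m\ge0}F_i^{[m]}S_i\otimes E_i^{(m)}S_i.\tag{1}$$

As usual, these textbook facts hold whenever $q$ is not a root of unity (compare [Ja]).

### Minors and prime ideals

Fix a reduced word $w=s_{i_1}\cdots s_{i_N}$. The algebra $A=U^-[w]$ is generated by the elements $x_j=T_{i_1}\cdots T_{i_{j-1}}(F_{i_j})$. Here $x_j$ has degree $-\beta_j$, where $\beta_j=s_{i_1}\cdots s_{i_{j-1}}\alpha_{i_j}$.

For an interval $J=[j,k]$, let $w_J=s_{i_j}\cdots s_{i_k}$, and let $A_J$ be generated by $x_j,\dots,x_k$. We identify $U^-[w_J]$, with its ideals and minors, with $A_J$ by means of $T_{w_{[1,j-1]}}$. For $\lambda\in P^+$ define the finite sum

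$$\mathbf v_J(\lambda)=\sum_{m_j,\dots,m_k\ge0}x_k^{[m_k]}\cdots x_j^{[m_j]}\otimes E_{i_j}^{(m_j)}S_{i_j}\cdots E_{i_k}^{(m_k)}S_{i_k}v_\lambda\ \in A_J\otimes V(\lambda).\tag{2}$$

We omit the subscript $J$ when $J=[1,N]$. Maps defined on $A_J$ act on the first factor, and module operators act on the second.

The vector $\mathbf v(\lambda)$ is the element $(\tau\otimes1)\mathcal R^w$ of [LY, §2.1] applied to $v_{w\lambda}$, with the two factors swapped. So the quantum minor $\Delta_{y\lambda,w\lambda}$ is the coefficient of $v_{y\lambda}$ in $\mathbf v(\lambda)$. It has degree $(w-y)\lambda$. The ideals under study are

$$I_w(u)=\{(1\otimes\xi)\mathbf v(\lambda):\ \lambda\in P^+,\ \xi\in V(\lambda)^*,\ \xi\perp U^-v_{u\lambda}\}.$$

**(B2)** The $I_w(u)$, for $u\le w$, are pairwise distinct graded completely prime ideals [Ya, Theorem 3.1].

This fact is presupposed by the statement of the theorem, and we take it in the same generality as [LY, §2.4].

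### Cauchon's algorithm

There are two families of Ore extensions $R=R'[x;\sigma,\delta]$ with $x=x_j$ and $\delta$ locally nilpotent:

- *reverse:* $R=A_{[j,N]}$, $R'=A_{[j+1,N]}$, and $\sigma=q^{-(\beta_j,\gamma)}$ in degree $\gamma$;
- *direct:* $R=A_{[1,j]}$, $R'=A_{[1,j-1]}$, and $\sigma=q^{(\beta_j,\gamma)}$ in degree $\gamma$.

The same formulas extend $\sigma$ to $R[x^{-1}]$. Then $\sigma(x)=\epsilon x$, with $\epsilon=q_{i_j}^{2}$ and $\epsilon=q_{i_j}^{-2}$ respectively. Cauchon's map is

$$\theta:R'\to R[x^{-1}],\qquad\theta(b)=\sum_{c\ge0}\frac{\delta^c\sigma^{-c}(b)\,x^{-c}}{(1-\epsilon)\cdots(1-\epsilon^c)}.$$

Call a homomorphism $p$ from $R$ to a division algebra $\mathcal F$ *admissible* if its kernel is graded. One step of the algorithm records $p(x)$. It then replaces $p$ by $p|_{R'}$ if $p(x)=0$, and by $p\circ\theta$ otherwise. The new map is again admissible.

Starting from $p:A\to\mathcal F$, either family produces elements $X_1,\dots,X_N\in\mathcal F$. The *diagram* is $C=\{j:X_j=0\}$, and the remaining $X_j$ are the *Cauchon generators*. This is the construction of [LY, §2.3], carried out inside one division algebra.

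**(B3) General properties of the algorithm** [Ca1]. The map $\theta$ is a degree-preserving homomorphism, and

$$R[x^{-1}]=\bigoplus_{m\in\mathbb Z}x^m\theta(R'),\qquad xzx^{-1}=\epsilon^{-m}\sigma(z)\quad\text{for }z\in x^m\theta(R').\tag{3}$$

The Cauchon generators satisfy $X_jX_l=q^{(\beta_j,\beta_l)}X_lX_j$ for $j<l$. Their Laurent monomials form a basis of a quantum torus, the *Cauchon torus*. With $\deg X_j=-\beta_j$, the map $p$ sends $A$ into this torus and preserves degrees. The diagram determines $\ker p$.

Write $(Y_j,D)$ for the output of the reverse algorithm and $(Z_j,L)$ for that of the direct one. The formula for $\theta$ is compatible with restriction to the $A_J$. Hence **the reverse algorithm for $p|_{A_{[1,k]}}$ gives $Y_1,\dots,Y_k$, and the direct algorithm for $p|_{A_{[k,N]}}$ gives $Z_k,\dots,Z_N$.**

### The theorem

Let $w^C_J$ be the ordered product of the $s_{i_l}$ with $l\in C\cap J$. The set $C$ is *right positive* if $w^C_{[1,k-1]}\alpha_{i_k}>0$ for all $k$. Its subword is then reduced. It is also determined by its product $w^C$, since $k\in C$ exactly when $w^C_{[1,k]}\alpha_{i_k}<0$. *Left positive* means right positive for the reversed word.

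For $(X,C)=(Y,D)$ or $(Z,L)$, an interval $J=[j,k]$ and $\lambda\in P$, put

$$X_J(\lambda)=\prod_{l\in J\setminus C}X_l^{[a_l]},\qquad a_l=\langle w^C_{[l+1,k]}\lambda,\alpha_{i_l}^\vee\rangle,$$

with $l$ decreasing from left to right.

For nondominant $\lambda$, choose $\mu$ with $\mu,\lambda+\mu\in P^+$ and set

$$p(\Delta_{u\lambda,w\lambda})=q^{(u\lambda,(u-w)\mu)}\,p(\Delta_{u(\lambda+\mu),w(\lambda+\mu)})\,p(\Delta_{u\mu,w\mu})^{-1}.$$

We shall see that this is defined and independent of $\mu$ when $\ker p=I_w(u)$. (The power of $q$ printed in §2.5 of the arXiv version of [LY] needs this correction, as the case $\lambda=0$ shows.)

**Theorem 1 (Lenagan–Yakimov).** *Let $u\le w$ and let $p:A\to\operatorname{Fract}(A/I_w(u))$ be the canonical map. For $1\le k\le N$ consider either of the following cases:*

- **(i)** $(X,C)=(Y,D)$, $\ J=[1,k]$, $\ u_J=w_J^D$, $\ \lambda_k=\varpi_{i_k}$;
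- **(ii)** $(X,C)=(Z,L)$, $\ J=[k,N]$, $\ u_J=w_J^L$, $\ \lambda_k=u_J^{-1}\varpi_{i_k}$.

*Then:*

**(a)** *$C$ has product $u$. It is right positive in case (i) and left positive in case (ii).*

**(b)** *$I_w(u)\cap A_J=I_{w_J}(u_J)$ and $\operatorname{GKdim}p(A_J)=|J\setminus C|$. So the jump set of the chain $p(A_J)$ is the complement of $C$.*

**(c)** *$p(\Delta_{u_J\lambda,w_J\lambda})=X_J(\lambda)$ for all $\lambda\in P$.*

**(d)** *$\Delta_k:=X_J(\lambda_k)$ is a nonzero normal element of $p(A_J)$. The $\Delta_k$ with $k\notin C$ are independent generators of the Cauchon torus. Up to scalars, the Cauchon generators are Laurent monomials in them, with unitriangular exponent matrix.*

## 3. The factorization

In the next two lemmas, $x=x_1=F_{i_1}$, and we drop the index $i_1$ from $E,F,K,S,T,q$. The maps $\sigma,\delta,\theta$ belong to the first reverse step. Thus $\delta\sigma^{-1}(b)=xKbK^{-1}-bx$. Put $\mathbf v'=\mathbf v_{[2,N]}(\lambda)$.

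The first lemma is a form of the familiar intertwining property of the quasi-$R$-matrix.

**Lemma 2.** $\delta\sigma^{-1}(\mathbf v')=-E\,\mathbf v'$.

*Proof.* Write $\mathbf v'=\sum b_r\otimes v_r$, and put $c_r=\tau T^{-1}(b_r)$ and $y=w_{[2,N]}$. Let $\eta$ lie in any integrable module. Iterating (1) and comparing with (2) gives

$$S_y(\eta\otimes v_\lambda)=\sum c_rS_y\eta\otimes v_r.$$

The map $\eta\mapsto\eta\otimes v_\lambda$ commutes with $U^+$, which contains $S_y^{-1}(E)$. Conjugating by $S_y$, we see that $\eta\mapsto\sum c_r\eta\otimes v_r$ commutes with $E$. Since the module is arbitrary,

$$\sum Ec_r\otimes v_r+\sum Kc_r\otimes Ev_r=\sum c_rE\otimes v_r.$$

The antiautomorphism $T\tau$ sends $c_r,E,K$ to $b_r,-xK,K$. Apply it to the first factor and multiply on the right by $K^{-1}$. This gives

$$\sum b_r\otimes Ev_r=\sum(b_rx-xKb_rK^{-1})\otimes v_r.\qquad\square$$

Put $t=(q^{-1}-q)x$. Define three operators on $A[x^{-1}]\otimes V(\lambda)$, in which powers of $x$ act on the first factor **by right multiplication**:

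$$B=\sum_{m\ge0}x^{[m]}E^{(m)}S,\qquad G=\sum_{r\ge0}x^{[h-r]}F^{(r)},\qquad H=\sum_{c\ge0}(-1)^cq^{c(c-3)/2}t^{-c}E^{(c)}.$$

In $G$, the integer $h$ is the $\mathfrak{sl}_2$-weight of the vector to which $G$ is applied.

Definition (2) gives the first identity below. The second follows from Lemma 2, since $\delta^c\sigma^{-c}=q^{c(c-1)}(\delta\sigma^{-1})^c$ and $1-q^{2r}=q^r(q^{-1}-q)[r]_q$:

$$\mathbf v(\lambda)=B\mathbf v',\qquad\theta(\mathbf v')=H\mathbf v'.\tag{4}$$

The next lemma is the Gauss decomposition. It is a version of Saito's triple exponential formula for $T_i$ [Sa].

**Lemma 3.** $B=GH$.

*Proof.* All binomials are $q$-binomials. It suffices to treat an $\mathfrak{sl}_2$-string $e_k=F^{(k)}e_0$, $0\le k\le n$. On it,

$$E^{(c)}e_k=\binom{n-k+c}{c}e_{k-c},\qquad F^{(r)}e_k=\binom{k+r}{k}e_{k+r},\qquad Se_k=(-1)^kq^{-k(n-k+1)}e_{n-k};$$

see [Lu, 5.2.2] for the last formula. Put $m=n-k-l$. The coefficients of $e_l$ in $Be_k$ and $GHe_k$ are, respectively,

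$$x^{[m]}q^{-k(n-k+1)}\binom{-m-1}{k}\qquad\text{and}\qquad x^{[m]}\sum_{c=0}^kq^{-c(m+1)}\binom{l}{k-c}\binom{k-n-1}{c}.$$

Here we used $(-1)^c\binom{a+c}{c}=\binom{-a-1}{c}$ and $q^{c(c-3)/2}t^{-c}x^{[m+c]}=q^{-c(m+1)}x^{[m]}$. The two coefficients agree by the $q$-Vandermonde identity [Lu, 1.3.1],

$$\sum_cq^{ac-b(k-c)}\binom a{k-c}\binom bc=\binom{a+b}k,$$

with $a=l$ and $b=k-n-1$. $\square$

From now on $p:A\to\mathcal F$ is any admissible map. Let $p_j:A_{[j,N]}\to\mathcal F$ be the successive maps of the reverse algorithm, so $p_1=p$ and $Y_j=p_j(x_j)$. For $f\in\mathcal F$ and $v\in V(\lambda)$ of weight $\nu$, define

$$G_j(f\otimes v)=\begin{cases}f\otimes S_{i_j}v,&j\in D,\\[2pt] \displaystyle\sum_{r\ge0}f\,Y_j^{[\langle\nu,\alpha_{i_j}^\vee\rangle-r]}\otimes F_{i_j}^{(r)}v,&j\notin D.\end{cases}$$

**Theorem 4 (factorization).** *For all $j\le k$ and $\lambda\in P^+$,*

$$p_j\big(\mathbf v_{[j,k]}(\lambda)\big)=G_jG_{j+1}\cdots G_k(1\otimes v_\lambda).$$

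*Proof.* Replacing $A$ by $A_{[j,k]}$, we may assume $[j,k]=[1,N]$. By induction it suffices to show $p(\mathbf v(\lambda))=G_1\,p_2(\mathbf v')$. If $p(x)=0$, only the term $m=0$ of $B\mathbf v'$ survives, and this is the claim. Otherwise apply $p$ to $\mathbf v(\lambda)=GH\mathbf v'=G\,\theta(\mathbf v')$, which holds by (4) and Lemma 3. $\square$

## 4. Proof of Theorem 1(i)

**Proposition 5.** *Let $p$ be admissible and put $u=w^D$. Then $D$ is right positive, $\ker p=I_w(u)$, and*

$$p(\mathbf v(\lambda))=Y(\lambda)\otimes v_{u\lambda}+(\text{terms of weight}<u\lambda)\qquad(\lambda\in P^+).\tag{5}$$

*Proof.* Expand the product in Theorem 4. There is one term for each tuple $(r_l)_{l\in[j,k]\setminus D}$. It is a nonzero multiple of a Laurent monomial in the $Y_l$, tensored with a vector of weight

$$w^D_{[j,k]}\lambda-\sum_lr_l\,w^D_{[j,l-1]}\alpha_{i_l}.\tag{6}$$

Different tuples give different monomials, as one sees at the largest index where they differ. So there is no cancellation.

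*Positivity.* Suppose $w^D_{[1,k-1]}\alpha_{i_k}<0$. A simple reflection makes only its own simple root negative. So there is $j<k$ in $D$ with $w^D_{[j+1,k-1]}\alpha_{i_k}=\alpha_{i_j}$.

Since $p_j(x_j)=0$, the map $p_{j+1}$ kills every $\delta(b)=x_jb-\sigma(b)x_j$. By Lemma 2, $E_{i_j}$ kills $p_{j+1}(\mathbf v_{[j+1,k]}(\rho))$, and hence every term in its expansion. Take $r_l=0$ for $l<k$, and $r_k=1$ if $k\notin D$. The resulting vector is nonzero and has weight $w^D_{[j+1,k-1]}s_{i_k}\rho$. This weight pairs to $-1$ with $\alpha_{i_j}^\vee$. In an integrable module such a vector cannot be killed by $E_{i_j}$, a contradiction.

*The top term.* Take $[j,k]=[1,N]$. By positivity and (6), every nonzero tuple gives a weight $<u\lambda$. The zero tuple gives $Y(\lambda)\otimes v_{u\lambda}$, because the subword is reduced. This proves (5).

*The kernel.* For $y\le w$, let $f(y)\le w$ be the product of the reverse diagram of $I_w(y)$. The product determines the diagram, which determines the ideal. So by (B2), $f$ is a permutation of the finite set $\{y\le w\}$.

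By the definition of $I_w(y)$, only weights $\le y\rho$ survive in $\mathbf v(\rho)$ modulo $I_w(y)$. Thus (5) gives $f(y)\rho\le y\rho$. Summing over $y$ forces equality throughout, so $f$ is the identity. Therefore $\ker p$ and $I_w(u)$ have the same diagram, and they coincide. $\square$

The following telescoping computation is similar to [LY, §5.2].

**Lemma 6.** *For either algorithm put $u=w^C$. For $\lambda,\mu\in P$ and $z\in A$ of degree $\gamma$,*

$$X(\lambda)X(\mu)=q^{(u\lambda,(u-w)\mu)}X(\lambda+\mu),\qquad X(\lambda)\,p(z)=q^{-((w+u)\lambda,\gamma)}\,p(z)\,X(\lambda).$$

*Proof.* For an integer vector $b$ vanishing on $C$, let $X^{[b]}=\prod_{l\notin C}X_l^{[b_l]}$, in decreasing order. Then

$$X^{[a]}X^{[b]}=q^{\Omega(a,b)}X^{[a+b]},\qquad\Omega(a,b)=\sum_{j<l}a_jb_l(\beta_j,\beta_l)+\tfrac12\sum_la_lb_l(\beta_l,\beta_l).$$

Let $a$ be the exponent vector of $X(\lambda)$. The weights $\nu_l=w_{[1,l]}w^C_{[l+1,N]}\lambda$ run from $\nu_0=u\lambda$ to $\nu_N=w\lambda$, with $\nu_l=\nu_{l-1}-a_l\beta_l$. In particular, $X(\lambda)$ has degree $(w-u)\lambda$. For $l\notin C$, the weight $\nu_l$ is the reflection of $\nu_{l-1}$ in $\beta_l$. So their midpoint

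$$u\lambda-\sum_{j<l}a_j\beta_j-\tfrac12a_l\beta_l=w\lambda+\sum_{j>l}a_j\beta_j+\tfrac12a_l\beta_l$$

is orthogonal to $\beta_l$. If $X^{[b]}$ has degree $\gamma$, it follows that $\Omega(a,b)=-(u\lambda,\gamma)$ and $\Omega(b,a)=(w\lambda,\gamma)$. Both formulas follow, since $p(z)$ is a combination of such monomials. $\square$

*Proof of Theorem 1(i).* Apply Proposition 5 to $p$ and to its restrictions to the $A_{[1,k]}$. This gives (a), the contraction formula in (b), and (c) for dominant $\lambda$. Lemma 6 extends (c) to all of $P$ and shows that $\Delta_k$ is normal in $p(A_{[1,k]})$.

For $k\notin D$, the element $\Delta_k$ is a nonzero scalar times $Y_k$ times a Laurent monomial in the $Y_j$ with $j<k$. This proves the rest of (d).

Finally, $p(A_{[1,k]})$ contains the quantum affine space generated by the $\Delta_j$, $j\in[1,k]\setminus D$, and lies in the corresponding quantum torus. Both have GK dimension $|[1,k]\setminus D|$. $\square$

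## 5. Proof of Theorem 1(ii)

We construct the twist map of [LY] in the short way of [KO]. Let $\kappa$ be the antiautomorphism of $U$ given by

$$\kappa(E_i)=-K_i^{-1}F_i,\qquad\kappa(F_i)=-E_iK_i=T_i^{-1}(F_i),\qquad\kappa(K_i)=K_i.$$

It satisfies $\kappa T_i=T_i^{-1}\kappa$, as one checks on generators [KO, §2.3]. Hence $\Theta=T_w\kappa$ satisfies

$$\Theta\big(T_{i_N}\cdots T_{i_{k+1}}F_{i_k}\big)=T_wT_{i_N}^{-1}\cdots T_{i_k}^{-1}F_{i_k}=x_k.$$

So $\Theta:U^-[w^{-1}]\to A$ is an anti-isomorphism that reverses the order of the generators. It sends degree $\gamma$ to $-w\gamma$.

By (3), for homogeneous $b$, the element $\theta(b)$ is the unique homogeneous $z$ such that $xz=\sigma(z)x$ and $z-b$ has negative degree in $x$. The map $\Theta$ reverses products and turns the reverse $\sigma$ into the inverse of the direct $\sigma$. It therefore preserves this description and intertwines the Cauchon maps. Thus the reverse algorithm for

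$$\bar p=p\circ\Theta:U^-[w^{-1}]\to\mathcal F^{\mathrm{op}}$$

produces $Z_N,\dots,Z_1$. For $J=[k,N]$ and $l\in J\setminus L$ we have $(w^L_{[k,l-1]})^{-1}=w^L_{[l+1,N]}(w_J^L)^{-1}$. So the monomials $\bar Y$ attached to $\bar p$ are

$$\bar Y_{[1,N+1-k]}(\mu)=Z_J\big((w^L_J)^{-1}\mu\big).\tag{7}$$

Part (i) applies to $\bar p$, by Proposition 5. It shows that $L$ is left positive, and it gives the GK dimensions in (b) and all of (d). The remaining assertions follow from part (i) and the next proposition, both applied to the restrictions $p|_{A_{[k,N]}}$.

**Proposition 7.** *For every admissible $p$ we have $w^L=w^D$, and $Z(\lambda)=Y(\lambda)$ for all $\lambda\in P$.*

*Proof.* We use induction on $N$, the case $N=0$ being trivial. Put $u=w^D$, $u'=w^L$, $i=i_N$, $w'=ws_i$ and $A'=A_{[1,N-1]}$. Let $p':A'\to\mathcal F$ be the next map of the direct algorithm.

Suppose $Z_N=p(x_N)=0$. Then $p(A)=p(A')$, so $N\in D$ by part (i)(b). Hence $X(\lambda)=X_{[1,N-1]}(s_i\lambda)$ for both $X=Y$ and $X=Z$. Induction applied to $p'=p|_{A'}$ finishes this case.

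Suppose $Z_N\ne0$. Let $\lambda\in P^+$ and $n=\langle\lambda,\alpha_i^\vee\rangle$. By induction and (5), the top term of $p'(\mathbf v_{[1,N-1]}(\lambda))$ is $Z_{[1,N-1]}(\lambda)\otimes v_{u'\lambda}$. Since $E_i^{(n)}S_iv_\lambda=v_\lambda$, definition (2) gives, for every $y\in W$,

$$\Delta_{y\lambda,w\lambda}=x_N^{[n]}\,\Delta_{y\lambda,w'\lambda}+(\text{lower degree in }x_N).\tag{8}$$

Decompose this element according to (3). Its $n$th component is $x_N^{[n]}\theta(\Delta_{y\lambda,w'\lambda})$. Conjugation by $x_N$ multiplies its $m$th component by

$$q_i^{2m}q^{(\beta_N,(w-y)\lambda)}=q_i^{2(m-n)}q^{-(\beta_N,(w+y)\lambda)},$$

and these scalars are distinct. Consequently, under conjugation by $Z_N$, the eigencomponent of $p(\Delta_{y\lambda,w\lambda})$ with eigenvalue $q^{-(\beta_N,(w+y)\lambda)}$ is

$$Z_N^{[n]}\,p'(\Delta_{y\lambda,w'\lambda}).$$

For $y=u'$, this component is $Z(\lambda)\neq0$. Hence $u'\lambda\le u\lambda$ by (5).

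For $y=u$, Lemma 6 shows that $p(\Delta_{u\lambda,w\lambda})=Y(\lambda)$ is itself an eigenvector with this eigenvalue. So the component is $Y(\lambda)\ne0$. Hence $p'(\Delta_{u\lambda,w'\lambda})\neq0$, and $u\lambda\le u'\lambda$.

Taking $\lambda=\rho$ gives $u=u'$. The two components therefore coincide, so $Y(\lambda)=Z(\lambda)$ for all dominant $\lambda$. Lemma 6 extends the equality to $P$. $\square$

This completes the proof of Theorem 1.

## 6. Theorems B and C of Lenagan and Yakimov

For completeness we deduce the other two headline results of [LY]. Let $\ker p=I_w(u)$. By Theorem 1(c) and Lemma 6, the quantum Richardson algebra $R_q[R_{u,w}]$ is the subalgebra of $\mathcal F$ generated by $p(A)$ and the $Y(\lambda)$, $\lambda\in P$.

**Corollary 8.** *The twist $\Theta$ maps $I_{w^{-1}}(u^{-1})$ onto $I_w(u)$ and induces an anti-isomorphism $R_q[R_{u^{-1},w^{-1}}]\to R_q[R_{u,w}]$.*

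*Proof.* The reverse diagram of $\bar p$ has product $(w^L)^{-1}=u^{-1}$, so $\ker\bar p=I_{w^{-1}}(u^{-1})$. By (7) and Proposition 7, $\bar Y(\mu)=Y(u^{-1}\mu)$. $\square$

For any interval $J$, define $u_J$ by $I_w(u)\cap A_J=I_{w_J}(u_J)$, and put $M_J(\lambda)=p(\Delta_{u_J\lambda,w_J\lambda})$. Take a chain of intervals $\varnothing=J_0\subset\dots\subset J_N=[1,N]$ with $|J_k|=k$. If $j$ is the new index of $J_k$, put $d_k=M_{J_k}(\varpi_{i_j})$ when $j$ is the right end, and $d_k=M_{J_k}(u_{J_k}^{-1}\varpi_{i_j})$ otherwise.

**Corollary 9.** *The $d_k$ at which $\operatorname{GKdim}p(A_{J_k})$ jumps lie in $p(A)$ and are independent generators of a quantum torus containing $R_q[R_{u,w}]$. So they define a toric frame when $\sqrt q\in\mathbb K$.*

*Proof.* We follow the induction of [LY, §9.3]. By Theorem 1 and Lemma 6, these elements lie in $p(A)$ and $q$-commute. Let $\mathcal T_k$ be generated by those of index at most $k$ and their inverses. We claim that $\mathcal T_k$ contains $p(A_{J_k})$ and all $M_{J_k}(\lambda)$.

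By restriction and the twist, it suffices to treat the step $[1,N-1]\subset[1,N]$. Each $Y(\lambda)$ equals $Y_{[1,N-1]}(s_{i_N}\lambda)$ if $N\in D$, and has the form $Y_N^{[n]}Y_{[1,N-1]}(\lambda)$ otherwise. In the second case $d_N\in\mathcal T_N$ is a unit, so $Y_N^{\pm1}\in\mathcal T_N$. Thus all $Y(\lambda)$ lie in $\mathcal T_N$.

Now apply $p$ to (8) with $\lambda=\varpi_{i_N}$ and $y=w^D_{[1,N-1]}$. By (5), the left side becomes $d_N$ if $N\notin D$, and $0$ if $N\in D$. The coefficient of $x_N$ becomes a unit of $\mathcal T_{N-1}$. Hence $p(x_N)\in\mathcal T_N$, which proves the claim.

Finally, $\mathcal T_N$ contains $p(A)$ and is a quotient of a quantum torus of rank $\operatorname{GKdim}p(A)$. A proper quotient would have smaller GK dimension, so the generators are independent. $\square$

## References

- [Ca1] G. Cauchon, *Effacement des dérivations et spectres premiers des algèbres quantiques*, J. Algebra 260 (2003), 476–518.
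- [Ca2] G. Cauchon, *Spectre premier de $O_q(M_n(k))$: image canonique et séparation normale*, J. Algebra 260 (2003), 519–569.
- [Cs] K. Casteels, *Quantum matrices by paths*, arXiv:1210.6399.
- [GY] J. Geiger and M. Yakimov, *Quantum Schubert cells via representation theory and ring theory*, Michigan Math. J. 63 (2014); arXiv:1203.3780.
- [Ja] J. C. Jantzen, *Lectures on Quantum Groups*, AMS, 1996.
- [KO] Y. Kimura and H. Oya, *Quantum twist maps and dual canonical bases*, Algebr. Represent. Theory 21 (2018); arXiv:1604.07748.
- [LY] T. H. Lenagan and M. T. Yakimov, *Prime factors of quantum Schubert cell algebras and clusters for quantum Richardson varieties*, J. Reine Angew. Math. 750 (2019); arXiv:1503.06297.
- [Lu] G. Lusztig, *Introduction to Quantum Groups*, Birkhäuser, 1993.
- [MC] A. Mériaux and G. Cauchon, *Admissible diagrams in $U_q^w(\mathfrak g)$ and combinatoric properties of Weyl groups*, Represent. Theory 14 (2010).
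- [MR] B. Marsh and K. Rietsch, *Parametrizations of flag varieties*, Represent. Theory 8 (2004); arXiv:math/0307017.
- [Oy] H. Oya, *The Chamber Ansatz for quantum unipotent cells*, arXiv:1702.00383.
- [Sa] Y. Saito, *PBW basis of quantized universal enveloping algebras*, Publ. RIMS 30 (1994).
- [Ya] M. Yakimov, *Spectra and catenarity of multiparameter quantum Schubert cells*, Glasgow Math. J. 55A (2013); arXiv:1112.2235.
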